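\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\frat}{Frat}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\fix}{Fix}
\newcommand{\FF}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Join graph and simple groups]{The finite simple groups are determined\\ by their join graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The join graph of a finite group records which pairs of proper subgroups generate the group. We prove that every finite non-abelian simple group is determined, among all finite groups, by its join graph. More generally, the lattice of the intersections of maximal subgroups of an arbitrary finite group determines its non-abelian simple quotients. It also determines the number of chief factors isomorphic to $S^n$, for every $n$ and every non-abelian simple group $S$ outside an explicit list of 34 groups.
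\end{abstract}
\maketitle

The join graph $\Delta(G)$ of a finite group $G$, introduced by Ahmadi and Taeri \cite{AT}, has the proper subgroups of $G$ as vertices, two of them being adjacent when they generate $G$. Let $\M(G)$ be the lattice formed by $G$ and the intersections of its maximal subgroups. Lucchini \cite{L1} showed that $\Delta(G)$ determines $\M(G)$, and asked how much of the structure of $G$ can be recovered from either object. He proved that a group with the same lattice as a nilpotent group is supersoluble, and he later found numerical conditions on $\M(G)$ that force solubility \cite{L2}. We consider the opposite end of the problem.

\begin{question}\label{q}
Does $\Delta(G)$, or even $\M(G)$, determine the non-abelian simple groups from which $G$ is built?
\end{question}

It is known that a finite non-abelian simple group is determined by its full subgroup lattice \cite[Theorem 7.8.1]{Sch}. However, $\M(G)$ carries much less information. In general it contains neither the cyclic subgroups nor the Sylow subgroups, its atoms need not have prime order, and it does not visibly record orders, indices or conjugacy. Counting vertices does not help either, since $L_2(53)$ and $L_2(59)$ have the same number of subgroups (see \cite{BR}, where the corresponding recognition problem for the intersection graph is posed). For the join graph, Bahrami and Taeri \cite{BT} proved that $\alt(4)$ is recognizable. Our first result covers all the non-abelian simple groups.

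\begin{thm}\label{simple}
Let $S$ be a finite non-abelian simple group and let $G$ be a finite group. Then $\M(G)\cong\M(S)$ if and only if $G/\frat(G)\cong S$.
\end{thm}

\begin{cor}\label{graph}
Let $S$ be a finite non-abelian simple group, or a direct product of such groups. If $G$ is a finite group with $\Delta(G)\cong\Delta(S)$, then $G\cong S$.
\end{cor}

These statements come from a result on arbitrary finite groups. Let $\C(G)$ be the set of the centralizers of the non-abelian chief factors of $G$. The groups $\soc(G/C)$, for $C\in\C(G)$, are the non-abelian factors of any chief series of $G$, counted with multiplicity. Let $\E$ consist of the 26 sporadic groups and
$$\alt(6),\ L_2(7),\ L_2(11),\ L_3(4),\ U_3(3),\ U_3(5),\ G_2(3),\ {}^2F_4(2)'.$$

\begin{thm}\label{main}
Let $G$ and $H$ be finite groups and let $\phi:\M(G)\to\M(H)$ be an isomorphism. Then $\phi$ restricts to a bijection from $\C(G)$ to $\C(H)$. Moreover, for every $C\in\C(G)$:
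\begin{enumerate}
\item $\soc(G/C)\cong\soc(H/\phi(C))$, except possibly when both socles are powers of groups in $\E$;
\item if $G/C$ is simple, then $G/C\cong H/\phi(C)$.
\end{enumerate}
\end{thm}

In particular, every non-abelian simple group outside $\E$ has the same multiplicity as a composition factor of $G$ and of $H$. We leave open whether the exception in (1) can be removed. One cannot hope to recover the whole quotient by the soluble radical: see the example at the end of Section \ref{prel}.

The proof lets $G$ and $H$ act by conjugation on the same lattice. If $Z$ is a very small member of $\M(G)$, such as a long root subgroup, then the elements of $\phi(Z)$ fix everything above $Z$. We show that such an automorphism of the lattice preserves the natural geometry of $G$, and this produces a copy of that geometry inside $H$. The action of lattice automorphisms on the building was exploited for the full subgroup lattice by V\"olklein \cite{Vol}; in our setting the main difficulty is to show that this action exists. We use the classification of the finite simple groups.

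\section{Preliminary results}\label{prel}

By a \emph{monolithic} group we mean a finite group $G$ with a unique minimal normal subgroup $N$, which is non-abelian. Write $N=S_1\times\dots\times S_n$ with $S_i\cong S$ simple, and let $X\le\aut(S)$ be the group induced by $N_G(S_1)$ on $S_1$, so that $G\le X\wr\sym(n)$. Let $\R$ be the set of the subgroups $M\cap S$, with $M$ a core-free maximal subgroup of $X$. These are non-trivial \cite{LPS}, so $M=N_X(M\cap S)$. For each conjugacy class $\Gamma\subseteq\R$, the subgroups $N_G(R_1\times\dots\times R_n)$ with $R_i\in\Gamma$ form a class of maximal subgroups of $G$, which we identify with $\Gamma^n$. We say that they are of \emph{product type}. If $M$ is any other core-free maximal subgroup of $G$, then $n\ge2$ and $N_M(S_1)$ induces $X$ on $S_1$ (see \cite[Section 1.1]{BE}).

The rank of a group of Lie type is the rank of its $BN$-pair, and $p$ is its characteristic. The groups $Sp_4(2)'$, $G_2(2)'$ and ${}^2F_4(2)'$ are not regarded as having rank two. By the Borel--Tits theorem \cite[Theorem 3.1.3]{GLS}, the members $R$ of $\R$ with $O_p(R)\ne1$ are the stabilizers of the simplices of the building whose type is an orbit of $X$ on the nodes of the diagram. We call these simplices \emph{$X$-vertices}. In rank one we call them \emph{points}. Two points $u,v$ lie on a unique \emph{line} $\overline{uv}$: this is the pair $\{u,v\}$ for $L_2(q)$ and $Sz(q)$, and a block of the associated unital for $U_3(q)$ and ${}^2G_2(q)$. Facts about the maximal subgroups of particular groups are taken from \cite{BHR,Atlas,Kl,Wil}.

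Call a maximal subgroup $M$ of a finite group $G$ \emph{good} if $M\cap M^g<K<M$ for some $g\in G$ and $K\in\M(G)$.

\begin{lemma}\label{good}
Let $G$ be a monolithic group with socle $N$.
\begin{enumerate}
\item $G$ has a good core-free maximal subgroup, and every maximal subgroup complementing $N$ is good.
\item $G$ has two distinct maximal subgroups whose intersection supplements $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $n\ge2$, and let $M$ be of product type or a complement. If $s\in S_1\setminus M$ and $M_1$ is a maximal subgroup containing $N_G(S_1)$, then $M\cap M^s<N_M(S_1)\le M\cap M_1<M$. Now let $n=1$. There are four cases.

Suppose that $G$ is $\alt(d)$ or $\sym(d)$, or that $S$ is $L_2(2^f)$, $Sz(q)$, $M_{22}$, $M_{23}$ or $M_{24}$. Then $G$ has a 2-transitive action in which the stabilizers of the 2-subsets are maximal, and $G_{\{u,v\}}\cap G_{\{u,w\}}<G_u\cap G_v<G_{\{u,v\}}$ for a suitable $w$.

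If $S$ is $U_3(q)$ or ${}^2G_2(q)$, then the line stabilizers are maximal and $G_u\cap G_v<G_u\cap G_{\overline{uv}}<G_u$.

If $S$ has rank at least two, take chambers $c,c'$ that differ at a single node $i$, choosing $i$ to be moved by $G$ if this is possible. Let $v,v'$ be the $X$-vertices in which they differ. Then $G_v\cap G_{v'}$ lies in a maximal subgroup $M_1\neq G_v$ containing $S_c$. Indeed, if $G$ moves $i$ we can take $M_1\ge S$, and otherwise we take the stabilizer of a vertex of $c$ whose node is adjacent to $i$. Hence $G_v\cap G_{v'}<G_v\cap M_1<G_v$.

In the remaining cases $S$ is $L_2(q)$ with $q\ge9$ odd, ${}^2F_4(2)'$ or sporadic, and $M=C_G(z)$ is maximal for some involution $z\in S$. Choose $z^g\notin M$ and a maximal subgroup $M_1\ge N_G(\langle zz^g\rangle)$. Since $z,z^g\in M_1$, we have $M\cap M^g<M\cap M_1<M$.

(2) By passing to subgroups of product type, it suffices to consider $G=X$. If $S$ is of Lie type, take maximal subgroups containing the normalizers of two opposite Borel subgroups. For ${}^2F_4(2)'$ take the two maximal parabolic subgroups containing a Sylow 2-subgroup of $G$. In the other cases either $G=S$, and there is nothing to prove, or $G=S\langle t\rangle$ with $t$ an involution. Then take a maximal subgroup $M$ containing $t$, a conjugate $t^g\notin M$, and a maximal subgroup containing the dihedral group $\langle t,t^g\rangle$.
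\end{proof}

Now let $G$ and $H$ be finite groups with $\M(G)\cong\M(H)$, and identify both lattices with a lattice $L$. For $x\in L$, let $G[x]$ and $H[x]$ be the corresponding subgroups. Both groups act on $L$ by conjugation. We say that $x$ is \emph{pseudonormal} if some automorphism of $L$ maps it to a normal subgroup of $G$ or of $H$.

\begin{lemma}\label{core}
Let $m$ be a coatom of $L$ such that $G[m]$ or $H[m]$ is good. Then the cores of $G[m]$ and $H[m]$ are the same element $c$ of $L$, and every pseudonormal element below $m$ is below $c$.
\end{lemma}
\begin{proof}
Let $O$ be the orbit of $m$ under the subgroup of $\aut(L)$ generated by $G$ and $H$. For $x\in O$ let $P(x)$ be the set of the pseudonormal elements below $x$. All these sets have the same size. By hypothesis there is $m'\in O\setminus\{m\}$ such that $m$ does not cover $m\wedge m'$.

Suppose that $e\in P(m')\setminus P(m)$. After applying an automorphism of $L$ to $e,m,m'$, we may assume that $e$ is normal, say in $H$. Then $H=H[m]H[e]$, so $H[m]\cap H[m']$ is maximal in $H[m]$, a contradiction. Thus $P(m')=P(m)$.

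The set $\{x\in O\mid P(x)=P(m)\}$ is a block containing $m$ and $m'$. Hence it is invariant under $\langle G[m],G[m']\rangle=G$, and likewise under $H$, so it equals $O$. Therefore every member of $P(m)$ is below $c=\bigwedge O$. Both cores belong to $P(m)$ and lie above $c$, so they equal $c$.
\end{proof}

\begin{prop}\label{red}
If $C\in\C(G)$, then $C=G[c]$ for some $c\in L$, and $H[c]\in\C(H)$. Moreover, a coatom of $L$ has core $c$ in $G$ if and only if it has core $c$ in $H$.
\end{prop}
\begin{proof}
By Lemma \ref{good}, $C=G[c]$ is the core of a good maximal subgroup $G[m_0]$. By Lemma \ref{core}, $H[c]$ is the core of $H[m_0]$. In particular the members of $\C(G)$ correspond to normal subgroups of $H$. Passing to the quotients, we may assume that $c=0$, so $G$ is monolithic and $H$ is primitive.

If $H$ had two minimal normal subgroups, they would belong to $\C(H)$. They would then correspond to non-trivial normal subgroups of $G$ with trivial intersection, which is impossible. So $H$ has a unique minimal normal subgroup $V$. We claim:
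\begin{equation}\label{compl}
\text{if $m$ is a coatom and $H[m]\cap V=1$, no pseudonormal $e\ne0$ is below $m$.}
\end{equation}
If $V$ is non-abelian, this follows from Lemmas \ref{good} and \ref{core}. If $V$ is abelian, all its complements are conjugate under $\aut(H)$, and the claim holds for $m_0$ by Lemma \ref{core}.

Let $v\neq 0$ be the meet of the coatoms $m$ with $V\le H[m]$. Suppose that some coatom $m_1\ge v$ is core-free in $G$. The conjugates of $m_1$ under $N=\soc(G)$ have meet $0$, and $N$ is generated by involutions. So we may assume that $m=m_1^t\not\ge v$ for an involution $t\in N$. Since $H=H[m]V$, the element $m$ covers $m\wedge m_1$. Applying $t$, we see that $m_1$ covers it too. Let $G[m_2]$ be a maximal subgroup containing $G[m\wedge m_1]\langle t\rangle$. Then $m_2\notin\{m,m_1\}$, so $m_2\wedge m_1=m\wedge m_1$. Hence $H[m]\cap V=H[m_2]\cap V$ is normal in $\langle H[m],H[m_2]\rangle=H$, and therefore trivial. Since $v^t\le m$, this contradicts (\ref{compl}).

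Thus the coatoms that are core-free in $G$ are core-free in $H$. By Lemma \ref{good}(2), $V$ now has a proper supplement which is not maximal, so $V$ is non-abelian. The remaining implication follows by symmetry.
\end{proof}

We will use the following language. Let a group $Y$ act faithfully on a finite set $\Omega$. The \emph{closed sets} are the sets $\fix(W)$ with $W\le Y$, and the \emph{closed subgroups} are the pointwise stabilizers of subsets of $\Omega$. A \emph{symmetry} of $(Y,\Omega)$ is a permutation $a$ of $\Omega$ that preserves the family of closed sets. It induces an automorphism $W\mapsto a(W)$ of the lattice of closed subgroups, defined by $\fix(a(W))=a(\fix(W))$. This preserves intersections, and $a(W)\le W$ implies $a(W)=W$. We say that $a$ is \emph{based at} $Z\le Y$ if it fixes $\fix(Z)$ pointwise. In this case $a$ fixes every closed subgroup containing $Z$.

We also need a standard consequence of Hilbert's Theorem 90.
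\begin{itemize}
\item[(H)] Let $J$ act semilinearly on a finite vector space $F$ of characteristic $p$, and suppose that the subgroup $J_0$ of the elements acting linearly is a $p'$-group. Then $H^1(J,F)=0$, and $C_F(J_0)\ne0$ implies $C_F(J)\ne0$.
\end{itemize}
Consequently, if a $p$-group $V$ has a $J$-invariant normal series with factors of this kind, then every subgroup of $V\rtimes J$ meeting $V$ trivially is $V$-conjugate to a subgroup of $J$.

We end this section with the example announced above. Let $X_1=\aut(L_2(32))$ and $X_2=\aut(Sz(32))$, and fix epimorphisms $\theta_i:X_i\to\mathbb Z/5\mathbb Z$. For $1\le k\le4$ set
$$G_k=\{(x_1,x_2)\in X_1\times X_2\mid\theta_2(x_2)=k\theta_1(x_1)\}.$$
These groups have trivial soluble radical. They are distinct normal subgroups of the automorphism group of their common socle, so they are pairwise non-isomorphic. Every maximal subgroup of $G_k$ is the preimage of a maximal subgroup of $X_1$ or $X_2$. For $W_i\le X_i$, the projection of $G_k\cap(W_1\times W_2)$ on $X_1$ is $W_1$ if $\theta_2(W_2)\ne0$, and $W_1\cap\ker\theta_1$ otherwise; the same holds for $X_2$. These projections do not depend on $k$, so the four lattices $\M(G_k)$ are isomorphic.

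\section{Symmetries of almost simple groups}\label{as}

Throughout this section $S\notin\E$ is a non-abelian simple group and
\begin{equation}\label{frat}
S\le Y\le X\le\aut(S),\qquad Y/S\le\frat(X/S).
\end{equation}
The group $Y$ acts by conjugation on the set $\R$ defined by $X$. We regard $\alt(5)$ and $\alt(8)$ as alternating groups, and we fix one of the two Lie structures on $U_4(2)$. Let $\PP\subseteq\R$ consist of the point stabilizers if $S$ is alternating, and of the parabolic members of $\R$ otherwise. We identify $\PP$ with the set of points or of $X$-vertices. By (\ref{frat}), $Y=S$ in the alternating case, and $Y$ acts on the building preserving types in the other cases.

\begin{lemma}\label{alt}
If $S=\alt(d)$, then every symmetry $a$ of $(Y,\R)$ based at $\langle(1,2,3)\rangle$ preserves $\PP$.
\end{lemma}
\begin{proof}
Let $I=\{1,2,3,i,j\}$ have size five. Then $\alt(I)$ is closed and fixed by $a$. Its subgroups of order 2 and 3 are closed, since $\R$ contains the stabilizers of the points and of the pairs. So its five subgroups isomorphic to $\alt(4)$ are its only proper closed subgroups containing seven minimal closed subgroups. Thus $a$ permutes them according to some $\sigma\in\sym(I)$, which fixes $i$ and $j$. This permutation is determined by the action of $a$ on the subgroups of order 3 in $\alt(\{1,2,3,i\})$, so it is independent of $I$. For $k\le3$, it follows that $a(k)$ is fixed by all the groups $\alt(I\setminus\{\sigma(k)\})$. Hence $a(k)=\sigma(k)$.
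\end{proof}

Let $S$ have rank one. We identify the set $\LL$ of lines with a class in $\R$. Since $S\notin\E$, the lists of maximal subgroups show that, for distinct $u,v\in\PP$,
\begin{equation}\label{three}
\fix(Y_{u,v})=\{u,v,\overline{uv}\}.
\end{equation}
Fix two points $\infty,0$ and let $U=O_p(S_\infty)$, which is regular on $\PP\setminus\{\infty\}$.

\begin{lemma}\label{one}
Let $S$ have rank one.
\begin{enumerate}
\item A symmetry of $(Y,\PP\cup\LL)$ that preserves $\PP$ acts on $\PP$ as an element of $\aut(S)$.
\item Let $K\le\aut(S)_\infty$. If for each point $v\ne\infty$ the group $K_v$ fixes no third point, then $U\le K$.
\item Let $Z=Z(U)$ if $S=U_3(q)$, and $Z=Y_{\infty,0}$ otherwise. Every symmetry of $(Y,\R)$ based at $Z$ preserves $\PP$ and $\LL$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (\ref{three}) the symmetry $a$ preserves incidence. For the unitals the conclusion is known \cite{Ka,ON}. In the other cases let $t\in S$ be an involution, and let $t'\in\sym(\PP)$ be its conjugate by $a$. Some subgroup $W$ of $Y$ has the same fixed points and fixed pairs as $t'$, and hence the same orbits on $\PP$. So $W$ is an elementary abelian 2-group. Each involution of $Y$ fixes fewer than $|\PP|/3$ points, so $W$ contains no four-group. Thus $W=\langle t'\rangle$. It follows that $a$ conjugates $S$ into $Y$, and so normalizes $S$.

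(2) Let $K_0$ consist of the inner-diagonal elements of $K$; if $S=U_3(q)$ with $q$ odd, include also those whose field part is an involution. Then $K_0\cap K_v$ is a $p'$-group. It fixes no third point, since otherwise (H), applied to the factors of the upper central series of $U$, would give a non-trivial element of $U$ centralized by $K_v$. A Hall $p'$-subgroup of $K_0$ containing $K_0\cap K_v$ fixes some point other than $\infty$, which must be $v$, and it fixes no further point. These Hall subgroups are conjugate under $K\cap U$. So $K\cap U$ is transitive on $\PP\setminus\{\infty\}$.

(3) By (\ref{three}) it suffices to show that the symmetry $a$ preserves $\PP$. Let $v\ne\infty$ be a point, and set $R=a(v)$ and $W=a(Y_{\infty,v})$. Then $W=Y_\infty\cap Y_R$ and $|\fix(W)|=3$.

Suppose that $S=U_3(q)$. The group $Z$ is closed, being the kernel of $\aut(S)_\infty$ on the lines through $\infty$. The stabilizer of $\infty$ and $\ell=\overline{\infty v}$ is $ZY_{\infty,v}$. Hence $W\le ZY_{\infty,v}$ and $W\cap Z=1$. Consider the action of $W$ on the $q^2$ points other than $\infty$ of the projective line spanned by $\ell$. By (H) it has a fixed point there, and it has at least two unless it contains a non-trivial homothety, whose centre is isotropic. Non-isotropic points of this projective line correspond to members of $\LL\setminus\{\ell\}$. As $|\fix(W)|=3$, we obtain $\fix(W)=\{\infty,\ell,u\}$ with $u\in\PP$. Since $a$ fixes $\infty$ and $\ell$, we have $R=u$.

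In the other cases suppose that $R\notin\PP$. We claim that $W\cap U=1$. If not, $\infty$ is the only point fixed by $W$, so $W\cap S=S_\infty\cap R$ lies in two members of $\R\setminus\PP$. If $R$ is a subfield subgroup, or an involution centralizer in ${}^2G_2(q)$, then $S_\infty\cap R$ is a Borel subgroup of $R$. It lies in no other member of $\R\setminus\PP$, unless $R\cong L_2(3)$. Writing $q=p^f$, the lists of maximal subgroups therefore leave only the following cases, in each of which $W\cap S$ is cyclic:
$$\begin{array}{c|cccc}
S&L_2(2^f)&L_2(3^f),\ f\text{ an odd prime}&Sz(q)&{}^2G_2(q)\\ \hline
|W\cap S|&2&3&2\text{ or }4&3\text{ or }6
\end{array}$$
If $Y=S$, then $|N_U(W):W\cap U|\ge q/p>2$. This is impossible, because $N_Y(W)/W$ acts faithfully on $\fix(W)\setminus\{\infty\}$.

If $Y\ne S$, then (\ref{frat}) excludes the second column. It also shows that $f$ is not square-free and that $Y=S\langle\varphi\rangle$, for a field automorphism $\varphi\in Y_{\infty,v}$ of order at most $f/2$. This gives $|W|\le\sqrt q$. On the other hand $\langle\varphi\rangle$ is closed, and a minimal closed subgroup of $\langle\varphi\rangle$ has at least $(q-1)/(\sqrt q-1)$ conjugates in $Y_{\infty,v}$. So $W$ has more than $\sqrt q$ minimal closed subgroups, a contradiction.

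Thus $W\cap U=1$. By (H), $W$ fixes a point $u\ne\infty$, and so $R=\overline{\infty u}$. In the same way $R$ is a line through $0$. Then $a(v)=\overline{\infty0}$, which is impossible since $a$ fixes this line.
\end{proof}

Now let $S$ have rank at least two. We refer to \cite{AB} for buildings, and we view roots as half-apartments. The next lemma belongs to the theory of overgroups of unipotent radicals developed by Timmesfeld \cite{Tim}; we include a proof.

\begin{lemma}\label{rad}
If $R\in\R$ contains the unipotent radical of a proper parabolic subgroup of $S$, then $R\in\PP$.
\end{lemma}
\begin{proof}
We must show that $O_p(R)\ne1$. Choose a simplex $\sigma$, as large as possible, such that $O_p(S_\sigma)\le R$. If $\sigma$ is a chamber, apply Tits' lemma \cite[Theorem 2.6.7]{GLS}. Otherwise let $J\neq\varnothing$ be the cotype of $\sigma$. Let $g\in R$ and take an apartment containing $\sigma$ and $\sigma^g$. The unipotent radical attached to the projection of $\sigma^g$ on $\sigma$ is generated by root groups lying in $O_p(S_\sigma)$ or in $O_p(S_{\sigma^g})$. By maximality, $\sigma$ and $\sigma^g$ therefore lie on the same walls.

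If the wall of a root $\beta$ separates them, then $R$ contains $U_{\beta}$ and $U_{-\beta}$, and hence an element inducing the reflection $s_\beta$. So $s_\beta$ preserves the span of $\sigma$, which forces $\beta$ to be orthogonal to $J$. Consequently $\sigma$ and $\sigma^g$ lie in the same residue of type $J\cup J^\perp$, where $J^\perp$ is the set of the nodes orthogonal to $J$. This residue is proper, since the diagram is connected. Its stabilizer contains $R$, and the unipotent radical of this stabilizer is contained in $R$.
\end{proof}

Recall that the root group $U_\beta$ consists of all the automorphisms of the building that fix every chamber having a panel in the interior of $\beta$. A Cartan subgroup of $S$ acts irreducibly on $U_\beta$ when $U_\beta$ is abelian. Non-abelian root groups occur only in $U_{2k+1}(q)$ and ${}^2F_4(q)$, and there it acts irreducibly on $Z(U_\beta)$ and on $U_\beta/Z(U_\beta)$.

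Let $Z=Z(U_\gamma)$ be a long root subgroup, normal in the stabilizer of a chamber $c_0$; for ${}^2F_4(q)$ we mean the centre of a Sylow 2-subgroup. Then
\begin{equation}\label{rootgp}
\text{an automorphism of the building fixing all chambers fixed by $Z$ lies in $Z$.}
\end{equation}
Indeed, these automorphisms form a subgroup of $U_\gamma$ which contains $Z$ and is normalized by $N_S(Z)$, and $N_S(Z)$ does not normalize $U_\gamma$ when $U_\gamma\ne Z$.

Finally, we use \cite[Lemma 7]{How} and the commutator relations in the following form. The derived subgroup of a Sylow $p$-subgroup contains all its non-simple root groups, except for the two that are supported on the double bond when $S$ is $Sp_{2k}(2)$ or $F_4(2)$.

\begin{prop}\label{two}
Let $S$ have rank at least two, and let $\Omega$ be $\R$ or $\PP$. Every symmetry of $(Y,\Omega)$ based at $Z$ preserves $\PP$ and acts on it as an element of $Z$.
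\end{prop}
\begin{proof}
We identify a chamber with the set of its $X$-vertices. By Lemma \ref{rad}, every subset of a chamber is closed. Let $\Sigma$ be an apartment containing $\gamma$, let $T$ be its pointwise stabilizer in $Y$, and let $T_0=T\cap S$. The pointwise stabilizer of a non-empty convex set $\Theta$ of chambers of $\Sigma$ is $U_\Theta T$, where $U_\Theta$ is the product of the groups $U_\beta$ with $\beta\supseteq\Theta$. In Steps 1--4 we prove that a symmetry $a$ based at $U_\gamma$ acts on $\Sigma$ as an element of $U_\gamma$. We are free to compose $a$ with elements of $U_\gamma$.

\smallskip
\emph{Step 1: we may assume that $a(T)=T$.} The groups $U_\gamma$ and $U_\gamma T$ are closed and fixed by $a$. So $a(T)\le U_\gamma T$ and $a(T)\cap U_\gamma=1$. By (H) we can conjugate $a(T)$ into $T$, unless $T$ has an element of order $p$ acting linearly on $Z\cong\FF_q$.

This happens only for the types ${}^2A$, ${}^2D$, ${}^2E_6$ with $p=2$ and ${}^3D_4$ with $p=3$, and then $q>p$ by (\ref{frat}). In these cases there is a root $\beta$, with $U_\beta$ abelian of order $q^2$ or $q^3$, such that the $p'$-group $D=C_T(U_\beta)$ does not centralize $Z$. Both $D$ and $U_\gamma D$ are closed: they are the kernels of $T$ and $U_\gamma T$ on a panel of the wall of $\beta$ interior to $\gamma$. By the Schur--Zassenhaus theorem we may assume that $a(D)=D$. The image $J$ of $a(T)$ in $T$ then contains the normal subgroup $D$, so $H^1(J,Z)=0$. Since (H) applies to $U_\gamma/Z$, we can again conjugate $a(T)$ into $T$.

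\smallskip
\emph{Step 2: the images of the root groups.} For $\beta\ne-\gamma$ write $V_\beta=U_{\beta\cap\gamma}=V_\beta^0\rtimes U_\beta$, where $V_\beta^0$ is the product of the other root groups in $V_\beta$. The groups $V_\beta T$ and $V^0_\beta T$ are closed and fixed by $a$. Hence there is a $T$-invariant subgroup $U_\beta^*$ with
\begin{equation}\label{star}
a(U_\beta T)=U_\beta^*T,\qquad 1\ne U_\beta^*\le V_\beta,\qquad U_\beta^*\cap V^0_\beta=1.
\end{equation}
If $\Omega=\R$, then $U_\beta^*$ projects onto $U_\beta$. For abelian $U_\beta$ this follows from irreducibility. For a non-abelian root group of $U_{2k+1}(q)$, the group $Z(U_\beta)T$ is closed, being the stabilizer in $U_\beta T$ of a non-isotropic point. So $U_\beta^*$ has a proper non-trivial $T$-invariant subgroup, as required. For ${}^2F_4(q)$, the group $C_{T_0}(U_\beta)$ centralizes $U_\beta^*$ and has no non-trivial fixed element in $V_\beta^0$. So $U_\beta^*\le U_\beta$, and then $U_\beta^*=U_\beta$ for every $\beta\neq-\gamma$.

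When we know that $a$ fixes $U_{-\gamma}T$, we set $U_{-\gamma}^*=V_{-\gamma}=U_{-\gamma}$ and $V_{-\gamma}^0=1$.

\smallskip
\emph{Step 3: let $c,c'$ be adjacent chambers of $\Sigma$. Suppose that $a$ fixes the $X$-vertices of $c$, and that $U_\beta^*$ is defined for all the roots $\beta$ containing $c$. Then $a(c')$ is a chamber on the panel shared by $c$ and $c'$.}

Take positive and simple roots with respect to $c$, and let $\alpha$ be the simple root not containing $c'$. Put $U=O_p(S_c)$. For a simple root $\delta$, let $Q_\delta$ be the product of the positive root groups other than $U_\delta$. Then $a(Q_\alpha T)=QT$, where $Q\le U$ contains $U_\beta^*$ for all positive $\beta\ne\alpha$, and $Q\cap U_\alpha^*=1$. Let $v$ be the $X$-vertex in $c'\setminus c$ and let $R=a(v)$. Then $Q\le R$ and $R\notin c$.

We first show that $R\in\PP$. For this we may assume that $\Omega=\R$, and by Lemma \ref{rad} it suffices to find a unipotent radical in $Q$. List the positive roots as $\beta_1=\alpha,\beta_2,\dots,\beta_r$ along a minimal gallery. Each group $U_{\beta_{i+1}}\cdots U_{\beta_r}T$ is closed and meets $U_{\beta_i}T$ in $T$. Applying $a$ and Step 2, we obtain $|Q|\ge|Q_\alpha|$, so $U=QU_\alpha^*$. If $S={}^2F_4(q)$, then $Q=Q_\alpha$ by Step 2. We now exclude this case.

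Suppose that $U_\alpha$ is non-abelian, so that $S=U_{2k+1}(q)$. Let $Q_1$ be a maximal $T_0$-invariant subgroup of $U$ containing $Q$. Then $U/Q_1\cong U_\alpha/Z(U_\alpha)$, and this $T_0$-module is not isomorphic to any other simple root group. So $Q_1=Q_\alpha Z(U_\alpha)$, and $Q_1/Q$ is an irreducible $T_0$-module of order $q$. No root group has such a quotient, whence $Q=Q_\alpha$.

Suppose that $U_\alpha$ is abelian. Then $Q$ is a maximal $T_0$-invariant subgroup of $U$, so $[U,U]\le Q$ and $U/Q\cong U_\alpha$. If $X$ is transitive on the nodes, then $S$ is $L_3(q)$, $Sp_4(q)$ or $G_2(q)$. As $S\notin\E$, its two simple root groups are non-isomorphic $T_0$-modules, and again $Q=Q_\alpha$.

If $X$ is not transitive on the nodes, choose adjacent nodes $\delta,\epsilon$ in different $X$-orbits, with $\delta$ outside the orbit of $\alpha$. For $Sp_{2k}(2)$ and $F_4(2)$, choose them joined by a simple bond. Let $w\in c\cap c'$ be the $X$-vertex whose type contains $\delta$, and put $E=O_p(S_w)$ and $J=Y_w\cap Y_R$. We may assume that $E\not\le Q$. Then $JE$ contains $UT=Y_c$, so it is the stabilizer of a face of $c$. Now $\fix(J)=a(\{w,v\})=\{w,R\}$, so the type of this face does not contain the whole orbit of $\epsilon$. Replacing $(\delta,\epsilon)$ by an image under $X$, we may assume that $JE$ contains an element $n_\epsilon$ inducing the reflection $s_\epsilon$ on $\Sigma$. Since $R\notin c$, we have $J\cap U=Q$. Thus $Q\cap E=J\cap E$ is normal in $JE$. If $\beta$ is a positive root involving $\delta$, then $U_\beta$ or its conjugate by $n_\epsilon$ lies in $[U,U]\cap E\le Q\cap E$. So $Q$ contains all these root groups, and their product is a unipotent radical.

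Hence $R\in\PP$ in all cases. So $Q$ fixes the projection of $c$ on $R$, which is a chamber different from $c$. It follows that $Q$ fixes a chamber adjacent to $c$, and $Q\le Q_\delta$ for some simple root $\delta$. If $\delta\ne\alpha$, then $U_\delta^*\le Q_\delta\cap V_\delta\le V_\delta^0$, contrary to (\ref{star}). Thus $a(Q_\alpha T)\le Q_\alpha T$, and $Q=Q_\alpha$. The chambers fixed by $Q_\alpha$ are those on the given panel, and Step 3 follows.

\smallskip
\emph{Step 4: we may assume that $a$ fixes $\Sigma$ pointwise.} Let $c_1,c_2$ be the chambers of $-\gamma$ on two opposite panels of the wall of $\gamma$. By Step 3, $a(c_i)=c_i^{u_i}$ with $u_i\in U_\gamma$. Since $T$ fixes $a(c_1)$, it centralizes $u_1$, so we may assume that $u_1=1$. If $u_2\ne1$, then $a(c_1)$ and $a(c_2)$ are opposite, and their common stabilizer is conjugate to $T$. But it contains $a(U_{-\gamma}T)>T$. Hence $u_2=1$, and $a$ fixes $Y_{c_1}\cap Y_{c_2}=U_{-\gamma}T$.

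All the groups $U_\beta^*$ are now defined, and we proceed along galleries in $-\gamma$ starting at $c_1$. In the notation of Step 3, $a(c')$ is fixed by $U_{-\alpha}^*$. An element of $V_{-\alpha}$ stabilizing the panel acts on it through its component in $U_{-\alpha}$, and a non-trivial element of $U_{-\alpha}$ fixes no chamber of the panel except $c'$. So $a(c')=c'$ by (\ref{star}).

\smallskip
Finally let $a$ be based at $Z$. Every apartment containing $c_0$ has a root group that contains $Z$ and is conjugate to $U_\gamma$. So $a$ acts on each such apartment as an element of $S$. Every chamber of a panel lies in one of these apartments together with the projection of $c_0$ on the panel. Hence $a$ induces an automorphism of the building, and (\ref{rootgp}) completes the proof.
\end{proof}

\begin{lemma}\label{meet}
Suppose that $S=U_3(q)$ or that $S$ has rank at least two. If $K\le S$ meets every long root subgroup non-trivially, then $K=S$.
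\end{lemma}
\begin{proof}
We show that $K$ contains each long root subgroup $Z$. This is clear if $q=|Z|$ is prime. Otherwise $Z$ is a long root subgroup of a subgroup $S_0$ of $S$ which is a central quotient of $SL_3(q)$, $SU_3(q)$, $Sp_4(q)$ or $Sz(q)$. By the lists in \cite{BHR}, no maximal subgroup of $S_0$ meets all the $S_0$-conjugates of $Z$ non-trivially. Thus $S_0\le K$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $G$ be a monolithic group, with the notation of Section \ref{prel}, and assume that $S\notin\E$. Let $\Omega$ be the set of the core-free maximal subgroups of $G$, and let $Y/N=\frat(G/N)$. Let $\Pi\subseteq\Omega$ be the union of the sets $\Gamma^n$, where $\Gamma$ runs over the classes in $\PP$.

Let $Y_i$ be the centralizer in $Y$ of $\prod_{j\ne i}S_j$. We regard it as a normal subgroup of $X$. Then $Y_i$ satisfies (\ref{frat}). Indeed, if $X=X^-Y_i$ with $S\le X^-<X$, then $G\cap(X^-\wr\sym(n))$ is a proper supplement of $Y$ containing $N$, which is impossible.

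\begin{prop}\label{contain}
Let $K\le\sym(\Omega)$ have the same closed sets as $Y$. Then the stabilizer of $\Pi$ in $K$ acts faithfully on $\Pi$, and the group it induces contains the group induced by $N$.
\end{prop}
\begin{proof}
The action is faithful because $\Omega$ is the only closed set containing $\Pi$. Choose $Z\le Y_1$ as follows. It is generated by a 3-cycle if $S$ is alternating. It is a long root subgroup if $S$ has rank at least two, or if $S=U_3(q)$ and $n=1$. In the other cases it is the stabilizer in $Y_1$ of two points. We claim that
\begin{itemize}
\item[$(*)$] every symmetry $a$ of $(Y,\Omega)$ based at $Z$ preserves $\Pi$, and acts on it as an element of $\aut(S)$ applied to the first coordinate.
\end{itemize}
Assume this for the moment. The pointwise stabilizer of $\fix(Z)$ in $K$ consists of symmetries based at $Z$, and its fixed set is exactly $\fix(Z)$. So it induces a subgroup of $\aut(S)$ with the same fixed points in $\PP$ as $Z$. This subgroup contains $Z$ in the alternating case. If $Z$ is a root subgroup, it is a non-trivial subgroup of $Z$: use (\ref{rootgp}) or, for $U_3(q)$, the fact that it fixes all the lines through $\infty$. In the remaining case it fixes exactly two points. Now let $Z$ run over its conjugates under $S_1$. The subgroups so obtained generate a group containing $S$, by Lemma \ref{meet} and Lemma \ref{one}(2) in the last two cases. The same applies to every coordinate, and the proposition follows.

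For $n=1$, claim $(*)$ is given by Lemmas \ref{alt} and \ref{one} and Proposition \ref{two}. Let $n\ge2$. For $v$ in a class $\Gamma\subseteq\R$, let $\HH_i(v)$ be the set of the elements of $\Gamma^n$ with $i$-th coordinate $v$. Its pointwise stabilizer is the stabilizer $Y_{i,v}$ of $v$ in $Y_i$. If $M\in\Omega$ is not of product type, then $M\cap Y_i$ is normal in $X$ and does not contain $S$, so it is trivial. Thus a non-trivial element of $Y_i$ fixes only subgroups of product type. In particular $\fix(Y_{i,v})=\HH_i(v)$ for $v\in\PP$.

\smallskip
\emph{(i) All the members of $a(\Pi)$ are of product type.} Let $v\in\PP$, and choose $u$ in the class of $v$ fixed by $Z$. The group $W_v=Y_{1,u}\cap Y_{1,v}$ is non-trivial, and $a(W_v)\le a(Y_{1,u})=Y_{1,u}$. So $a(\HH_1(v))$ is fixed pointwise by a non-trivial subgroup of $Y_1$.

\smallskip
\emph{(ii) The symmetry $a$ preserves $\HH_j(v)$ for all $j\ge2$ and $v\in\PP$.} Note that $Z$ fixes at least two members of each class in $\PP$.

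Suppose that $S$ has rank at least two, and let $B$ be the stabilizer of a chamber in $Y_j$. The group $a(B)$ fixes $\fix(Z)\cap\fix(B)$ pointwise. So it does not permute the coordinates, and $a(B)\le Z\times B$ by (\ref{rootgp}). Let $zb\in a(B)$, with $z\in Z$ and $b\in B$. Then $z$ fixes every subgroup of product type fixed by $zb$. By (i), it follows that $z\in a(B)\cap Z=a(B\cap Z)=1$. Hence $a(B)=B$. Since $\HH_j(v)$ is an intersection of sets $\fix(B)$, we are done.

In the other cases $\PP$ is a single class. As before, $a(Y_{j,v})$ does not permute the coordinates. Let $J\le X_v$ be its $j$-th projection. Let $\Lambda$ be a closed set of $(Y_j,\PP)$ containing $v$, and let $W\le Y_{j,v}$ be its pointwise stabilizer. If $u\in\PP$ is fixed by $Z$, then $a(W)$ and $W$ have the same fixed points in $\HH_1(u)$. So $J$ has a subgroup whose fixed set in $\PP$ is $\Lambda$. If $S=\alt(d)$, we deduce that $J$ contains all the 3-cycles fixing $v$. If $S$ has rank one, then $J\ge O_p(S_v)$ by Lemma \ref{one}(2). In both cases $v$ is the only member of $\R$ fixed by $J$. Together with (i), this gives $a(\HH_j(v))\subseteq\HH_j(v)$.

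\smallskip
By (ii), $a$ preserves each class $\Gamma^n\subseteq\Pi$ and changes only the first coordinate. So $a(\HH_1(v))$ is the graph of a function of the last $n-1$ coordinates. The values of this function are fixed by $a(W_v)$, so it is not surjective. Consequently the pointwise stabilizer of this graph lies in $Y_1$. The graph is closed, so it equals $\HH_1(\sigma(v))$ for some $\sigma(v)\in\Gamma$.

The permutation $\sigma$ is a symmetry of $(Y_1,\PP)$ based at $Z$. If $S$ is alternating, it comes from $\aut(S)=\sym(d)$. In rank at least two we apply Proposition \ref{two}. In rank one, (\ref{three}) gives
$$\fix(Y_{1,u}\cap Y_{1,v})=\HH_1(u)\cup\HH_1(v)\cup\HH_1(\overline{uv}).$$
So $\sigma$ extends to a symmetry of $(Y_1,\PP\cup\LL)$, and Lemma \ref{one}(1) applies. This proves $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bijection is given by Proposition \ref{red}. By the same proposition we may assume that $G$ and $H$ are monolithic, that $C$ and $\phi(C)$ are trivial, and that the core-free maximal subgroups of both groups form the same set $\Omega$ of coatoms of $L$. Both groups act faithfully on $\Omega$. Let $y$ be the meet of the other coatoms, so that $G[y]=Y$. The closed sets of $Y$ are the sets $\{m\in\Omega\mid m\ge x\}$ with $x\le y$. Hence $H[y]$ has the same closed sets as $Y$, and $H$ acts by symmetries of $(Y,\Omega)$.

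(1) Interchanging $G$ and $H$ if necessary, assume that $N=\soc(G)\cong S^n$ with $S\notin\E$. Let $h\in H$, and apply Proposition \ref{contain} to the conjugate $Y^h$ of $Y$ in $\sym(\Omega)$. Since $Y/N$ is nilpotent, $N^h$ is the only subgroup of $Y^h$ isomorphic to $N$. Thus $N^h$ preserves $\Pi$ and induces on it the same group as $N$.

It follows that the stabilizers in $N$ of the members of $\Pi^{h^{-1}}$ are images, under an automorphism of $N$, of the stabilizers of the members of $\Pi$. So they are products of proper parabolic subgroups, or of point stabilizers in $\alt(d)$. This means that $\Pi^{h^{-1}}=\Pi$.

Therefore $H$ acts faithfully on $\Pi$ and normalizes the group induced by $N$. By Proposition \ref{contain}, applied to $H[y]$, it also contains this group. So $H$ has a normal subgroup isomorphic to $S^n$. As $H$ is monolithic, this subgroup is $\soc(H)$.

(2) If $G$ is simple, then all the maximal subgroups of $H$ are core-free, so $H$ is simple. By (1) we may assume that $G,H\in\E$. The two groups have the same number $\nu$ of maximal subgroups. This number is the sum of the indices of representatives of the classes of maximal subgroups, and it is obtained from \cite{Atlas,Wil}. The values are listed below; those greater than $10^6$ are rounded.
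$$\begin{array}{lr|lr|lr}
S&\nu&S&\nu&S&\nu\\ \hline
L_2(7)&22&M_{23}&44414&Co_2&3.6\cdot10^{9}\\
\alt(6)&52&{}^2F_4(2)'&50120&HN&1.2\cdot10^{10}\\
L_2(11)&89&HS&79962&Ly&1.1\cdot10^{14}\\
U_3(3)&190&J_3&192358&Fi_{23}&6.7\cdot10^{14}\\
M_{11}&309&McL&544129&Th&1.1\cdot10^{15}\\
L_3(4)&850&M_{24}&1.5\cdot10^{6}&Co_1&2.7\cdot10^{15}\\
U_3(5)&1326&He&6.9\cdot10^{6}&J_4&4.7\cdot10^{17}\\
M_{22}&2300&Suz&3.5\cdot10^{8}&Fi_{24}'&4.5\cdot10^{21}\\
M_{12}&3446&Ru&4.0\cdot10^{8}&\mathbb B&9.4\cdot10^{30}\\
J_1&13016&Co_3&4.2\cdot10^{8}&\mathbb M&>10^{50}\\
J_2&16964&O'N&6.3\cdot10^{8}&&\\
G_2(3)&19412&Fi_{22}&7.4\cdot10^{8}&&
\end{array}$$
They are pairwise distinct, so $G\cong H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple} and Corollary \ref{graph}]
Let $S=T_1\times\dots\times T_r$, where the $T_i$ are non-abelian simple groups, and suppose that $\M(G)\cong\M(S)$. The $r$ members of $\C(S)$ have trivial intersection. By Theorem \ref{main}, $G$ has distinct normal subgroups $C_1,\dots,C_r$ with $G/C_i\cong T_i$, whose intersection is the least element $\frat(G)$ of $\M(G)$. Hence $G/\frat(G)\cong S$. The converse holds because $\M(G)\cong\M(G/\frat(G))$.

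If $\Delta(G)\cong\Delta(S)$, then $\M(G)\cong\M(S)$ by \cite[Proposition 1]{L1}. Moreover every subgroup of $\frat(G)$ is an isolated vertex of $\Delta(G)$, while $\Delta(S)$ has exactly one isolated vertex. So $\frat(G)=1$ and $G\cong S$.
\end{proof}

\end{document}
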